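\documentclass{elsarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Av}{Av}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The splittable classes of permutations avoiding a single pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the class of permutations avoiding a pattern $\sigma$
  is contained in the merge of two of its proper subclasses, unless
  $\sigma$ is simple or is one of 132, 213, 231 and 312. This completes
  the classification of splittable principal classes begun by
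  Jel\'{\i}nek and Valtr, and determines which principal classes have
  the vertex Ramsey property. The proof rests on a coloring that is greedy, like the
  red-blue coloring of Claesson, Jel\'{\i}nek and Steingr\'{\i}msson,
  and applies to the permutations avoiding any fixed pattern.

  We also show that the class avoiding $r$ random patterns of length
  $n$ is unsplittable with probability tending to $e^{-2r}$.
\end{abstract}

\begin{keyword}
  permutation class \sep merge \sep splittability \sep Ramsey property
\end{keyword}

\maketitle

\section{Introduction}
\label{sec:introduction}

Given a set $B$ of patterns, write $\Av(B)$ for the set of permutations
that avoid every member of~$B$. Such a set is a \emph{permutation
class}, and it is \emph{principal} if $B$ consists of one pattern. A
permutation belongs to the \emph{merge} $\A\odot\B$ of two classes if
its entries can be colored red and blue so that the red entries form a
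member of $\A$ and the blue entries form a member of~$\B$. A class is
\emph{splittable} if it is contained in the merge of two of its proper
subclasses. The standard example is $\Av(321)$, whose members are
unions of two increasing sequences.

In 2012, Claesson, Jel\'{\i}nek and Steingr\'{\i}msson~\cite{CJS},
extending an argument of B\'ona~\cite{Bona}, used a greedy coloring to
show that
\begin{equation}\label{eq:cjs}
  \Av(\alpha\oplus\beta\oplus\gamma)\subseteq
  \Av(\alpha\oplus\beta)\odot\Av(\beta\oplus\gamma)
\end{equation}
whenever $\beta$ ends with its smallest entry. They deduced upper
bounds for the Stanley-Wilf limits of 1324 and of layered patterns. For
later work on the growth of merges and on refinements of their
coloring, see~\cite{APV,BBEP}.

Jel\'{\i}nek and Valtr~\cite{JV} extended \eqref{eq:cjs} to every
nonempty $\beta$ and began the systematic study of splittability. They
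noted that it is a question of Ramsey theory. A class $\C$ is
unsplittable precisely when it has the \emph{vertex Ramsey property}:
for any $\rho,\rho'\in\C$ there is a $\pi\in\C$ such that every
red-blue coloring of $\pi$ has a red copy of $\rho$ or a blue copy
of~$\rho'$. Their main results concern principal classes. They proved
that $\Av(\sigma)$ is splittable if $\sigma$ has length at least four
and is \emph{decomposable}, that is, a direct sum or a skew sum of two
shorter permutations. They also proved that $\Av(\sigma)$ is
unsplittable if $\sigma$ is \emph{simple}, that is, has no nontrivial
interval. The remaining patterns were left open.

\begin{problem}[See \cite{JV}]\label{problem}
  Let $\sigma$ be neither simple nor decomposable. Is $\Av(\sigma)$
  splittable?
\end{problem}

The shortest patterns in question are sixteen patterns of length five,
one of which is 43152. In fact most patterns are of this kind. The
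proportion of simple permutations tends to $e^{-2}$~\cite{AAK} and that
of decomposable ones tends to zero, so Problem~\ref{problem} concerns
about 86\% of all long patterns.

Since then, Albert and Jel\'{\i}nek~\cite{AJ} have characterized the
unsplittable classes of separable permutations, and Jel\'{\i}nek and
Opler~\cite{JO} have separated unsplittability from the weaker property
of 1-amalgamability. To our knowledge, Problem~\ref{problem} has
remained open.

We show that the answer is always yes. For each such $\sigma$, of
length $n$, we write down a $\sigma$-avoiding permutation $\hat\sigma$
of length $2n$. We then prove that every $\sigma$-avoiding permutation
can be colored with a bounded number of colors so that no copy of
$\hat\sigma$ is monochromatic. Together with the results of~\cite{JV},
this gives the full classification:
\begin{quote}
  $\Av(\sigma)$ is unsplittable if and only if $\sigma$ is simple or is
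  one of 132, 213, 231 and 312.
\end{quote}

Our main lemma resembles the case $\alpha=\gamma=1$ of \eqref{eq:cjs}.
Applied to an arbitrary permutation, the coloring of~\cite{CJS} never
creates a red $1\oplus\beta$, and it creates a blue $\beta\oplus1$ only
if there is a copy of $1\oplus\beta\oplus1$ somewhere. We need to know
where that copy is. In Section~\ref{sec:coloring}, we show that with
more colors its two ends can be found inside any given monochromatic
set that contains both $1\oplus\beta$ and $\beta\oplus1$.

To achieve this, we run a greedy coloring from coarse scales to fine
ones, instead of from left to right. The scales come from a
decomposition due to Guillemot and Marx~\cite{GM}. The idea of coloring
greedily along such a decomposition is taken from the proof by Bonnet
et al.~\cite{TW3} that graphs of bounded twin-width are $\chi$-bounded.
Our Lemma~\ref{lemma:times} is a locality argument in the spirit
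of~\cite{TW1}.

In Section~\ref{sec:patterns}, we construct $\hat\sigma$ and prove the
classification. The last section treats classes with several forbidden
patterns.

\section{A local red-blue lemma holds for every forbidden pattern}
\label{sec:coloring}

We first fix some terminology. A permutation $\pi$ is identified with
its set of \emph{points} $(i,\pi(i))$. Every set $X$ of points is
order-isomorphic to a unique permutation, the \emph{pattern} of~$X$. We
call $X$ a \emph{copy} of its pattern, and we say that $X$
\emph{contains} $\sigma$ if some subset of $X$ is a copy of~$\sigma$.

A point $q$ is \emph{northeast} of $p$, and $p$ is \emph{southwest}
of~$q$, if $q$ is above $p$ and to its right. The \emph{direct sum}
$\alpha\oplus\beta$ consists of a copy of $\beta$ northeast of a copy
of~$\alpha$. In the \emph{skew sum} $\alpha\ominus\beta$, the copy of
$\beta$ is instead below and to the right. Thus $21\oplus12=2134$ and
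$21\ominus12=4312$. A permutation is \emph{sum-decomposable} if it is
the direct sum of two nonempty permutations, and
\emph{skew-decomposable} if it is their skew sum. No permutation is
both.

An \emph{interval} of a set $X$ of points is a nonempty subset $M$ such
that no point of $X\setminus M$ lies between two points of $M$, either
in position or in value. The interval is \emph{proper} if $M\ne X$. A
permutation is \emph{simple} if all its proper intervals are single
points. For example, 3142 is simple, whereas the first two entries of
43152 form an interval.

If $q$ is northeast of $p$, we call $\{p,q\}$ an \emph{increasing
pair}. The pair \emph{encloses} $\beta$ if $\pi$ has a copy of $\beta$
that is northeast of $p$ and southwest of~$q$. In other words, $p$ and
$q$ are the two ends of a copy of $1\oplus\beta\oplus1$. The aim of this
section is the following lemma. Note that the enclosed copies of
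$\beta$ may use points of any color.

\begin{lemma}\label{lemma:local}
  For any nonempty patterns $\sigma$ and $\beta$, there is an integer
  $k$ such that every $\sigma$-avoiding permutation has a coloring with
  $k$ colors with the following property. If a monochromatic set $X$
  contains both $1\oplus\beta$ and $\beta\oplus1$, then $X$ has a proper
  interval $M$ such that every increasing pair with one point in $M$
  and the other in $X\setminus M$ encloses~$\beta$.
\end{lemma}

We prepare for the proof with two lemmas. A \emph{division} of $\pi$ is
a partition of its positions into blocks of consecutive integers,
called \emph{columns}, together with such a partition of its values
into \emph{rows}. A \emph{cell} is the set of all points in a given row
and a given column, provided that this set is nonempty. The division is
\emph{$d$-sparse} if every row and every column contains at most $d$
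cells.

We use the theorem of Marcus and Tardos~\cite{MT} in the following
form. Let $\sigma$ have length $n$, and put $c=2n^4\binom{n^2}{n}$. Then
every $r\times r$ zero-one matrix with more than $cr$ ones has $n$ ones,
in distinct rows and distinct columns, that form a copy of~$\sigma$.
The next lemma is essentially due to Guillemot and Marx~\cite{GM}, and
we include the short proof.

\begin{lemma}\label{lemma:divisions}
  Let $d=3c$. Every nonempty $\sigma$-avoiding permutation has a
  sequence $D_0,D_1,\dots,D_m$ of $d$-sparse divisions such that $D_0$
  has one cell, every cell of $D_m$ is a single point, and $D_j$ is
  obtained from $D_{j-1}$ by cutting one row or one column in two.
\end{lemma}

\begin{proof}
  We build the sequence backwards, starting from the finest division,
  which is 1-sparse. Suppose that the current division is $d$-sparse,
  with $r$ rows and $s$ columns, and that it has more than one cell. The
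  argument is symmetric in rows and columns, so assume that $r\ge s$.
  Then $r\ge2$.

  There are at most $cr$ cells. Otherwise the Marcus-Tardos theorem
  would give $n$ cells forming a copy of $\sigma$, and we could pick a
  point from each of them. Form $\lfloor r/2\rfloor\ge r/3$ disjoint
  pairs of adjacent rows. One of these pairs contains at most $3c$
  cells. Uniting its two rows does not increase the number of cells in
  any column, so the new division is again $d$-sparse.
\end{proof}

For the rest of the section, fix a nonempty $\sigma$-avoiding
permutation $\pi$ and such a sequence of divisions, and let $b$ be the
length of~$\beta$. We think of the index $j$ as time. A point $p$ is
\emph{central} at time $j$ if its cell in $D_j$ contains a copy of
$\beta$ northeast of $p$ and a copy of $\beta$ southwest of~$p$. Cells
shrink with time, and no point is central at time~$m$. Hence there is a
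number $t(p)\in\{0,\dots,m\}$ such that $p$ is central exactly at the
times $j<t(p)$.

A cell may contain many points that have already ceased to be central.
We show that they did so at only a bounded number of different times.

\begin{lemma}\label{lemma:times}
  There is an integer $K$, depending only on $d$ and $b$, such that for
  every $j$ and every cell $C$ of $D_j$, the set
  $$
  \{\,t(p) : p\in C,\ t(p)\le j\,\}
  $$
  has at most $K$ elements.
\end{lemma}

\begin{proof}
  Unless another division is named, rows, columns and cells in this
  proof are those of~$D_j$. Call two cells neighbors if they share a row
  or a column. Let $\N$ consist of $C$ and the cells that can be reached
  from $C$ in at most $b$ steps between neighbors. Then $|\N|\le\nu$,
  where $\nu=(2d)^{b+1}$.

  Let $Y$ be a set of at most $b$ points. The \emph{profile} of $Y$
  consists of the pattern of $Y$ and, for each point of $Y$ from left
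  to right and each $E\in\N$, the following information:
  \begin{itemize}
  \item whether the point is left of, in, or right of the column of
    $E$;
  \item whether the point is below, in, or above the row of $E$.
  \end{itemize}
  For a single point there are at most $(2\nu+1)^2$ possibilities. The
  number of profiles is therefore at most
  $$
  K_0=\sum_{s=0}^{b} s!\,(2\nu+1)^{2s}.
  $$

  For $i\le j$, let $C_i$ be the cell of $D_i$ that contains $C$, and
  let $\Pi_i$ be the set of profiles of the subsets of $C_i$ with at
  most $b$ points. We have
  $\Pi_0\supseteq\Pi_1\supseteq\dots\supseteq\Pi_j$, and at most $K_0$
  of these inclusions are strict. We claim that if $\Pi_{i-1}=\Pi_i$,
  then no point $p\in C$ has $t(p)=i$. Allowing for the value $t(p)=0$,
  this proves the lemma with $K=K_0+1$.

  Suppose then that $\Pi_{i-1}=\Pi_i$, that $p\in C$, and that
  $Y\subseteq C_{i-1}$ is a copy of $\beta$ northeast of~$p$. Join two
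  points of $Y\cup\{p\}$ by an edge if they share a row or a column. Let
  $Y_0$ be the set of points of $Y$ in the connected component of $p$,
  and let $Y_1=Y\setminus Y_0$.

  Take $y\in Y_0$. It is joined to $p$ by a path with at most $b$ edges,
  so its cell $E$ belongs to~$\N$. Some point of $C_i$ has the same
  profile as $y$, and this point must also lie in~$E$. Since $C_i$ is a
  union of cells, $E\subseteq C_i$. This shows that $Y_0\subseteq C_i$.

  Next, choose $Z\subseteq C_i$ with the same profile as~$Y_1$. Each
  point of $Y_1$ lies outside the rows and columns occupied by
  $Y_0\cup\{p\}$, and the profile records on which side of them it lies.
  Hence the corresponding point of $Z$ compares with the points of
  $Y_0\cup\{p\}$ in the same way, both in position and in value. It
  follows that $Y_0\cup Z$ is a copy of $\beta$ in $C_i$ that is
  northeast of~$p$.

  The same argument applies to copies southwest of~$p$. So if $p$ is
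  central at time $i-1$, it is also central at time~$i$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:local}]
  Say that a point $p$ is of the \emph{first kind} if its cell in
  $D_{t(p)}$ has no copy of $\beta$ northeast of $p$, and of the
  \emph{second kind} otherwise. In the latter case, that cell has no
  copy of $\beta$ southwest of~$p$.

  A \emph{batch} of time $j$ is a maximal nonempty set of points that
  have $t(p)=j$, lie in the same cell of $D_j$, and are of the same
  kind. The batches partition~$\pi$. A batch of the first kind avoids
  $1\oplus\beta$, and a batch of the second kind avoids $\beta\oplus1$.

  We color the batches one by one, in order of increasing time, with
  ties broken arbitrarily. All points of a batch receive the same
  color. There are at most two batches of time 0, and we give them
  different colors. For the other batches we use this rule:
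  \begin{quotation}
    Let $B$ be a batch of time $j\ge1$, and let $P$ be the cell of
    $D_{j-1}$ containing it. Give $B$ the least color that has not yet
    been used on any point in the row or in the column of~$P$.
  \end{quotation}

  Let us count the colors that $B$ has to avoid. The row and the column
  of $P$ together contain fewer than $2d$ cells of~$D_{j-1}$. Let $E$ be
  one of them. For each $i\le j-1$, the set $E$ lies in a single cell of
  $D_i$, and so it meets at most two batches of time~$i$. By
  Lemma~\ref{lemma:times}, it meets at most $2K$ batches of time less
  than~$j$. Moreover, $E$ is the union of at most two cells of $D_j$, so
  it meets at most four batches of time~$j$. Therefore
  \begin{equation}\label{eq:k}
    k=2d(2K+4)
  \end{equation}
  colors suffice.

  Now let $X$ be a monochromatic set containing both $1\oplus\beta$ and
  $\beta\oplus1$. Among the batches that meet $X$, let $B$ be the one
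  colored last, and put $M=X\cap B$. Since $B$ avoids one of these two
  patterns, $M\ne X$. The points of $X\setminus M$ were colored before
  $B$ and have the same color as~$B$. Consequently $B$ has time
  $j\ge1$, and $X\setminus M$ lies outside the row and the column of the
  cell $P$ of $D_{j-1}$ that contains~$B$. In particular, $M$ is a
  proper interval of~$X$.

  Finally, let $p\in M$ and $q\in X\setminus M$ form an increasing pair.
  Suppose that $q$ is northeast of~$p$. As $q$ is outside the row and
  the column of $P$, it is northeast of every point of~$P$. The point
  $p$ is central at time $j-1$, so $P$ contains a copy of $\beta$
  northeast of~$p$. Thus the pair encloses~$\beta$. If $q$ is southwest
  of $p$, we use a copy of $\beta$ in $P$ southwest of $p$ in the same
  way.
\end{proof}

\section{On patterns that are neither simple nor decomposable}
\label{sec:patterns}

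Before giving the general construction, we go through the case
$\sigma=43152$, with $\beta=21$ as its interval. Straightening this
interval gives the permutation 34152, which avoids~$\sigma$. We place one
copy of 34152 above another and let the two straightened intervals
cross:
$$
\hat\sigma=3\;8\;4\;1\;5\;2\;9\;6\;10\;7
\qquad\qquad
\begin{tikzpicture}[scale=0.28, baseline=(current bounding box.center)]
  \fill[gray!40] (1,3) rectangle (3,4);
  \fill[gray!40] (2,8) rectangle (7,9);
  \draw (0.5,0.5) rectangle (10.5,10.5);
  \draw[dashed] (0.5,5.5) -- (10.5,5.5);
  \foreach \y [count=\x] in {3,8,4,1,5,2,9,6,10,7}
    \fill (\x,\y) circle (0.2);
\end{tikzpicture}
$$
This permutation still avoids $\sigma$, but a copy of 21 inside either
gray rectangle would complete a copy of~$\sigma$.

Let $X$ consist of the entries 3, 8, 4 and~9. It contains
$1\oplus\beta=132$ and $\beta\oplus1=213$, and each of its proper
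intervals separates 3 from 4 or 8 from~9. So if a copy of $\hat\sigma$
were monochromatic in the coloring of Lemma~\ref{lemma:local}, one of
its gray rectangles would contain a copy of~21. This is impossible in a
$\sigma$-avoiding permutation.

Now let $\sigma$ be any pattern of length $n$ that is neither simple nor
decomposable. The maximal proper intervals of a permutation that is not
decomposable are pairwise disjoint~\cite{AA}. Since $\sigma$ is not
simple, one of them has $b\ge2$ points. Denote this interval, and also
its pattern, by~$\beta$. Every proper interval of $\sigma$ that meets
$\beta$ is contained in~$\beta$.

The interval $\beta$ cannot include both an extreme position and an
extreme value, because $\sigma$ would then be decomposable. Replacing
$\sigma$ by its inverse if necessary, we may assume that
\begin{enumerate}
\item[(a)] $\beta$ includes neither the value 1 nor the value $n$.
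\end{enumerate}
Reversal preserves (a) and turns direct sums into skew sums, so we may
also assume that
\begin{enumerate}
\item[(b)] $\beta$ is not sum-decomposable.
\end{enumerate}
These symmetries preserve containment and splittability. For a pattern
that does not satisfy (a) and (b), the permutation $\hat\sigma$ defined
below is to be transformed back by the same symmetries.

Let $\gamma_1$ be obtained from $1\oplus\beta$ by deleting the largest
entry, and let $\gamma_2$ be obtained from $\beta\oplus1$ by deleting the
smallest entry. The position of the deleted entry cuts $\gamma_i$ into a
left part and a right part. By (b), $\beta$ does not end with its
largest entry and does not begin with its smallest, so all four parts
are nonempty. Both $\gamma_1$ and $\gamma_2$ have length~$b$. They differ
from $\beta$, since $\gamma_1$ begins with its smallest entry and
$\gamma_2$ ends with its largest.

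For $i=1,2$, let $\sigma_i$ be obtained from $\sigma$ by replacing the
interval $\beta$ with an interval whose pattern is~$\gamma_i$. Then
$\sigma_i$ has length $n$ and differs from $\sigma$, so it
avoids~$\sigma$. The cut of $\gamma_i$ divides $\sigma_i$ into a prefix
$L_i$ and a suffix~$R_i$. If $\beta$ occupies the positions
$\lambda+1,\dots,\lambda+b$ of $\sigma$, then
\begin{equation}\label{eq:cut}
  \lambda<|L_i|<\lambda+b.
\end{equation}
Add $n$ to every entry of $L_2$ and $R_2$, and define
$$
\hat\sigma=
\begin{cases}
  L_2\,L_1\,R_2\,R_1 &\text{if }\sigma(1)<\sigma(n),\\
  L_1\,L_2\,R_1\,R_2 &\text{if }\sigma(1)>\sigma(n).
\end{cases}
$$

\begin{lemma}\label{lemma:witness}
  The permutation $\hat\sigma$ avoids $\sigma$.
\end{lemma}

\begin{proof}
  Suppose that $\hat\sigma$ has a copy of~$\sigma$. Call an entry of
  this copy \emph{low} if it lies in $L_1$ or $R_1$, and \emph{high}
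  otherwise. Every low entry is smaller than every high entry. Read
  from left to right, the copy consists of at most four alternating
  runs of low and high entries.

  One run is impossible, because $\sigma_1$ and $\sigma_2$
  avoid~$\sigma$. Two runs are impossible, because $\sigma$ is not
  decomposable. Suppose that there are four runs. If
  $\sigma(1)<\sigma(n)$, the copy then begins with a high entry and ends
  with a low one. If $\sigma(1)>\sigma(n)$, it begins with a low entry
  and ends with a high one. Both cases are contradictory.

  So there are three runs. The middle run consists of all the low
  entries or of all the high entries. It thus corresponds to a proper
  interval $I$ of $\sigma$ that includes the value 1 or the value~$n$.
  For one of $i=1,2$, the first run lies in $L_i$ and the last run lies
  in~$R_i$. By \eqref{eq:cut}, fewer than $\lambda+b$ entries of $\sigma$
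  precede $I$, and fewer than $n-\lambda$ entries follow it. Hence $I$
  begins at a position at most $\lambda+b$ and ends at a position at
  least $\lambda+1$. This means that $I$ meets $\beta$, so
  $I\subseteq\beta$, contradicting~(a).
\end{proof}

\begin{theorem}\label{thm:coloring}
  Let $\sigma$ be neither simple nor decomposable. There is an integer
  $k$ such that every $\sigma$-avoiding permutation has a coloring with
  $k$ colors in which no copy of $\hat\sigma$ is monochromatic.
\end{theorem}

\begin{proof}
  Let $\pi$ avoid $\sigma$, and color it as in Lemma~\ref{lemma:local},
  with $\beta$ as above. Suppose that there is a monochromatic copy
  of~$\hat\sigma$. It is the union of a copy $W_1$ of $\sigma_1$ and a
  copy $W_2$ of $\sigma_2$, with $W_2$ above~$W_1$. Let $X_i$ be the
  interval of $W_i$ that corresponds to $\gamma_i$, and put
  $X=X_1\cup X_2$.

  In both cases of the definition of $\hat\sigma$, some point of $X_2$
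  lies between the left part and the right part of $X_1$ in position.
  That point is above $X_1$, so together with $X_1$ it forms a copy of
  $1\oplus\beta$. Likewise, some point of $X_1$ lies between the two
  parts of $X_2$, and together with $X_2$ it forms a copy of
  $\beta\oplus1$. The same two points show that neither $X_1$ nor $X_2$
  is an interval of~$X$.

  Let $M$ be the proper interval of $X$ given by
  Lemma~\ref{lemma:local}. It is none of $\emptyset$, $X_1$, $X_2$
  and~$X$. So for some $i$, the set $X_i$ has points both inside and
  outside~$M$. The first point of $X_1$ forms an increasing pair with
  every other point of $X_1$, and the last point of $X_2$ forms an
  increasing pair with every other point of~$X_2$. Hence $X_i$ contains
  an increasing pair with exactly one point in~$M$. This pair encloses a
  copy $Y$ of~$\beta$.

  Since $X_i$ is an interval of $W_i$, each point of $W_i\setminus X_i$
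  compares with the points of $Y$ just as it does with the points
  of~$X_i$, both in position and in value. Thus
  $(W_i\setminus X_i)\cup Y$ is a copy of $\sigma$ in $\pi$, a
  contradiction.
\end{proof}

To pass from $k$ colors to two, we use a standard observation.

\begin{lemma}\label{lemma:two}
  Let $\C$ be a class and let $\rho\in\C$ be nonempty. Suppose that, for
  some $k$, every member of $\C$ has a coloring with $k$ colors and no
  monochromatic copy of~$\rho$. Then $\C$ is splittable.
\end{lemma}

\begin{proof}
  Take $k$ as small as possible. As $\rho\in\C$, we have $k\ge2$. Let
  $\A$ consist of the members of $\C$ that avoid $\rho$, and let $\B$
  consist of those that have such a coloring with $k-1$ colors. Both are
  proper subclasses of $\C$, and $\C\subseteq\A\odot\B$.
\end{proof}

Lemma~\ref{lemma:witness}, Theorem~\ref{thm:coloring} and
Lemma~\ref{lemma:two} together solve Problem~\ref{problem}.

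\begin{corollary}\label{cor:problem}
  If $\sigma$ is neither simple nor decomposable, then $\Av(\sigma)$ is
  splittable.\qed
\end{corollary}

The unsplittable cases of the classification are known~\cite{JV,AJ}.
We recall the short arguments for completeness.

\begin{lemma}\label{lemma:unsplittable}
  The class $\Av(132)$ is unsplittable, and so is $\Av(B)$ for every set
  $B$ of simple patterns of length at least two.
\end{lemma}

\begin{proof}
  For any members $\rho$ and $\rho'$ of the class, we find a member
  $F(\rho,\rho')$ in which every red-blue coloring has a red $\rho$ or a
  blue~$\rho'$. This rules out a splitting into a subclass missing
  $\rho$ and a subclass missing~$\rho'$. If $\rho$ or $\rho'$ is empty,
  the empty permutation will do.

  For $\Av(B)$, replace every point of $\rho$ by an interval with
  pattern~$\rho'$. A copy of a simple pattern either lies in one of
  these intervals or meets each of them at most once, so the result is
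  in $\Av(B)$. Either some interval is entirely blue, or each interval
  has a red point.

  The class $\Av(132)$ is closed under skew sums and under
  $\pi\mapsto\pi\oplus1$. We use induction on $|\rho|+|\rho'|$. If
  $\rho=\rho_1\ominus\rho_2$ with both summands nonempty, take
  $F(\rho_1,\rho')\ominus F(\rho_2,\rho')$, and argue similarly if
  $\rho'$ is skew-decomposable. Otherwise both permutations end with
  their largest entry, say $\rho=\tau\oplus1$ and $\rho'=\tau'\oplus1$.
  Then $\bigl(F(\tau,\rho')\ominus F(\rho,\tau')\bigr)\oplus1$ works,
  whichever color its last point has.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $\sigma$ have length at least two. The class $\Av(\sigma)$ is
  unsplittable if and only if $\sigma$ is simple or is one of $132$,
  $213$, $231$ and $312$.
\end{theorem}

\begin{proof}
  The four listed patterns are symmetric to each other, so
  Lemma~\ref{lemma:unsplittable} gives one implication. For the other,
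  let $\sigma$ be any other pattern. If it has length three, it is
  monotone, and every $\sigma$-avoiding permutation is a union of two
  increasing sequences or of two decreasing sequences. Suppose that it
  has length at least four. If $\sigma$ is sum-decomposable, then
  $\Av(\sigma)$ is splittable by the theorem of Jel\'{\i}nek and
  Valtr~\cite{JV}, and the skew-decomposable case follows by reversal.
  All remaining patterns are covered by Corollary~\ref{cor:problem}.
\end{proof}

\section{Generalizations}
\label{sec:general}

The coloring of Theorem~\ref{thm:coloring} is available in every
subclass of $\Av(\sigma)$, so the argument is not confined to principal
classes. For each pattern $\sigma$ that is neither simple nor
decomposable, fix one permutation $\hat\sigma$ as constructed above.

\begin{proposition}\label{pro:general}
  Let $\sigma$ be neither simple nor decomposable. Every class that
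  contains $\hat\sigma$ but not $\sigma$ is splittable. In particular,
  $\Av(B)$ is splittable if $\sigma\in B$ and all other members of $B$
  have length greater than $2|\sigma|$.
\end{proposition}

\begin{proof}
  All members of such a class avoid $\sigma$, so we may apply
  Theorem~\ref{thm:coloring} and then Lemma~\ref{lemma:two} with
  $\rho=\hat\sigma$. For the second statement, note that $\hat\sigma$
  avoids $\sigma$ by Lemma~\ref{lemma:witness}, and is too short to
  contain any other member of~$B$.
\end{proof}

Because $\hat\sigma$ is short, it has few patterns. This decides the
question for almost all choices of a fixed number of forbidden patterns
of equal length.

\begin{corollary}\label{cor:random}
  Fix $r\ge1$, and let $\tau_1,\dots,\tau_r$ be independent uniformly
  random permutations of length~$n$. With probability tending to $1$ as
  $n\to\infty$, the class $\Av(\tau_1,\dots,\tau_r)$ is unsplittable if
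  and only if every $\tau_i$ is simple. The probability that it is
  unsplittable tends to $e^{-2r}$.
\end{corollary}

\begin{proof}
  The number of decomposable permutations of length $n$ is at most
  $2\sum_{i=1}^{n-1}i!\,(n-i)!=O((n-1)!)$. Whenever $\hat\tau_i$ is
  defined, it has at most $\binom{2n}{n}$ patterns of length $n$, so for
  $j\ne i$ it contains $\tau_j$ with probability at most $4^n/n!$.
  Therefore, with probability tending to 1, no $\tau_i$ is decomposable
  and no $\hat\tau_i$ contains any~$\tau_j$.

  In that event, Proposition~\ref{pro:general} shows that the class is
  splittable as soon as one $\tau_i$ is not simple. The converse is
  Lemma~\ref{lemma:unsplittable}. The last statement follows because the
  proportion of simple permutations tends to $e^{-2}$~\cite{AAK}.
\end{proof}

Finally, the splittings are effective. For fixed $\sigma$, the divisions
and the times $t(p)$ can be computed in polynomial time, and hence so
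can the coloring of Theorem~\ref{thm:coloring}. For $\sigma$ of length
$n$ we have $d=2^{O(n\log n)}$ and $b<n$, so \eqref{eq:k} gives
$k=2^{O(n^3\log n)}$. We have not tried to optimize this bound, and we do
not know whether $k$ can be chosen independently of~$\sigma$.

\end{document}
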